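# Ground-state quantum Monte Carlo excitation energies of solids beyond the Extended Koopmans' Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Extended Koopmans' Theorem (EKT) gives band energies from averages over a single ground state. We analyze it for periodic solids with the Coulomb interaction, using the exact ground state and a complete basis set. A two-body Jastrow factor attached to the added electron is proved to lower the variational conduction band energy by at least $c\nu^8$ at every **k**-point. Here $\nu$ is the opposite-spin density averaged over the EKT orbital, and $c>0$ is independent of the size of the simulation cell. The EKT conduction band is therefore never exact. In the uniform electron gas, at every density, its error survives the thermodynamic limit. The improved energies have Monte Carlo estimators whose variance is bounded independently of system size. Further density factors give a hierarchy which converges to all the exact conduction and valence energies, with no fixed-node error.

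## I. Introduction

There are two ways of obtaining band energies from quantum Monte Carlo (QMC) calculations. Direct methods subtract the total energies of two states [1], and must resolve an intensive difference against noise which grows with the system. The Extended Koopmans' Theorem (EKT) [2] instead adds or removes an orbital and expresses the energy change as a ground state average. Kent *et al.* [3] implemented it in variational Monte Carlo (VMC) for silicon. They found a direct gap of 3.8(4) eV, compared with 3.4 eV from experiment, and observed that the noise in the diagonal matrix elements did not grow with system size. They expected the neglect of relaxation to matter much less in a solid than in a small system.

The accuracy of the EKT itself in solids has remained unsettled. The argument that it gives the exact first ionization energy of a molecule [4] takes an electron to infinity, and has no counterpart in a periodic cell. Lee *et al.* [5] combined the EKT with auxiliary-field QMC and added particle-hole pairs to the Ansatz (EKT3). Di Sabatino *et al.* [6] concluded from calculations on solids and models that the EKT overestimates gaps even with accurate density matrices, and proposed a screened version. We know of no earlier proof that a basis-independent error persists in large Coulomb systems, or that an extension of the method is guaranteed to reduce it.

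In this paper we prove both. We let the added orbital depend on the positions of the other electrons, and show that the simplest such dependence gives

$$\epsilon^{\rm exact}_{\bf k}\le\epsilon^{\rm dressed}_{\bf k}\le\epsilon^{\rm EKT}_{\bf k}-c\,\nu_{\bf k}^8 . \tag{1}$$

Here $\epsilon^{\rm EKT}_{\bf k}$ is the best conduction band energy that the EKT can give in any basis set, and $c$ does not depend on the cell size. We assume nothing about a gap, screening or the strength of the correlations. We also prove that the size-independent variance is retained, and that the construction extends to an exact one.

Dressing an excitation with density operators is an old idea. It underlies the method of correlated basis functions [7] and recent VMC work on lattice models [8], and our first level is a continuum case of EKT3. Convergence of local excitation operators has been proved for gapped spin systems [9]. The short-distance singularity which we exploit is the one which makes high moments of the spectral function diverge [10]. Our contribution is Eq. (1), the variance bound and the completeness proof. All the results are analytical.

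Section II defines the system and bounds its local fluctuations. Section III estimates the matrix elements. Section IV derives the band energies and their VMC formulation, and collects the results.

## II. The Ground State of the Solid

### A. The Hamiltonian

The periodic simulation cell has volume $\Omega$ and consists of $L^3$ primitive cells, labeled $R$. It contains $N\ge2$ electrons at mean density $\bar n=N/\Omega$. In atomic units,

$$H=\sum_i h_i+\sum_{i<j}v({\bf r}_i-{\bf r}_j),\qquad h=-\tfrac12\nabla^2+U .$$

The local pseudopotential $U$ is real-analytic and has the period of the lattice. The electron gas is the case $U=0$. The Ewald interaction is $v=\sum_{{\bf q}\ne0}v_{\bf q}e^{i{\bf q}\cdot{\bf r}}$, with $v_{\bf q}=4\pi/(\Omega q^2)$.

Constants $C$ and $c>0$, and those implied by $\lesssim$, may depend on the lattice, on $\max|U|$, on positive upper and lower bounds for $\bar n$, and on any exponent $p$ in the formula. They never depend on $L$.

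The potential of the electrons, $V({\bf r})=\sum_jv({\bf r}-{\bf r}_j)$, satisfies

$$\int V=0,\qquad \nabla^2V=4\pi\Big(\bar n-\sum_j\delta_{{\bf r}_j}\Big).$$

Fix a smooth radial cutoff $0\le\zeta\le1$, equal to 1 near the origin and supported in a small ball. Write $v=v_s+v_l$, with $v_s=\zeta/r\ge0$, and put $W({\bf r})=\sum_jv_l({\bf r}-{\bf r}_j)$. Up to a bounded constant, $W$ is the convolution of $V$ with a smooth function of compact support. The Fourier coefficients of $v_l$ obey $\sum_{\bf q}|v_{l,\bf q}|(1+q^2)\lesssim1$.

### B. The wave function

Let $E_M$ be the lowest energy of $M$ electrons, and let $E=E_N$. We choose a normalized ground state $\Psi$ which is an eigenstate of the lattice translations and of $S_z$, with $|S_z|\le\frac12$. For the electron gas we take an eigenstate of all translations. Averages in $\Psi$ are written $\langle\cdots\rangle$.

The function $\Psi$ is Lipschitz [11], and is real-analytic away from electron coalescences. In particular, both spin densities are positive almost everywhere. For a real Lipschitz function $F$ of the positions, the Schrödinger equation gives

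$$\langle F\Psi|H-E|F\Psi\rangle=\tfrac12\langle|\nabla F|^2\rangle . \tag{2}$$

### C. Local fluctuations

Let $R^*$ be a block of cells around $R$. Its size is independent of $L$, but may be enlarged from one estimate to the next. Define

- $\mathcal N_R$ as one plus the number of electrons in $R^*$;
- $\mathcal W_R=\max_R|W|$;
- $\mathcal T_R=\sum_{{\bf r}_j\in R^*}|\nabla_j\Psi|^2/|\Psi|^2$.

We shall prove that, for every $p$, $R$ and $R'$,

$$\langle\mathcal N_R^p+\mathcal W_R^p+\mathcal N_{R'}^p\mathcal T_R\rangle\lesssim1,\qquad |E_{N\pm1}-E|\lesssim1 . \tag{3}$$

These bounds are a tool, included to make the argument self-contained. The proof combines superharmonicity, as used for classical Coulomb gases [12], with a removal inequality of the Hoffmann-Ostenhof type [13].

#### 1. Electrostatics

Write $V_\pm=\max(\pm V,0)$ and set

$$B_R=1+\int_{R^*}|V|,\qquad A_R=\sup_{R^*}V_-,\qquad \mathcal K_R=\sum_j\big(1+{\rm dist}({\bf r}_j,R)\big)^{-4}.$$

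The moments $I_p=\langle B_R^p\rangle$ are finite. By translation invariance, changing the block changes them only by a bounded factor.

Testing Poisson's equation with a smooth function gives $\mathcal N_R\lesssim B_R$. Any fixed smooth local average of $V$, and its gradient, is also $\lesssim B_R$ on $R$. Thus $\mathcal W_R\lesssim B_R$, and Minkowski's inequality gives $\langle\mathcal K_R^p\rangle\lesssim I_p$ for $p\ge1$.

Let $\eta$ be a smooth radial probability density of bounded support, and let $V_j=\sum_{i\ne j}v({\bf r}_j-{\bf r}_i)$. Since $\nabla^2V\le4\pi\bar n$,

$$V({\bf r})\ge\eta*V({\bf r})-C,\qquad V_j\ge\eta*V({\bf r}_j)-C . \tag{4}$$

The first constant is uniform as the support shrinks. Hence $A_R\lesssim1+\int_{R^*}V_-$, and $(V_j)_-\lesssim1+A_R$ for ${\bf r}_j\in R$.

Similarly $v\ge\eta*\eta*v-C/\Omega$, and $\eta*\eta*v$ is bounded and positive definite. The interaction energy of $M\le N+1$ electrons is therefore at least $-CM$. Tracing out one electron from the $M$-electron ground state then gives

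$$E_{M-1}\le E_M+C . \tag{5}$$

#### 2. Negative potentials

Fix a point ${\bf z}$ and a small radius $\ell$. Let $g$ be a normalized radial orbital supported within $\ell$ of ${\bf z}$, with $\|\nabla g\|\lesssim1/\ell$. Let $d_j$ be the distance from ${\bf r}_j$ to ${\bf z}$. Let $\Theta$ be the function of $\min_jd_j$ which rises linearly from 0 at $\ell$ to 1 at $2\ell$.

If $F$ is symmetric and contains $\Theta$ as a factor, the terms in the antisymmetrized product of $g$ and $F\Psi$ have disjoint supports. Using this product as a trial function, with Eqs. (2) and (4), we find

$$(E_{N+1}-E)\langle F^2\rangle\le\langle F^2(V({\bf z})+C\ell^{-2})\rangle+\tfrac12\langle|\nabla F|^2\rangle . \tag{6}$$

For large $t$ take $\ell=C't^{-1/2}$ and $F=\Theta\phi$, where $\phi$ rises linearly from 0 at $V({\bf z})=-t$ to 1 at $V({\bf z})=-2t$. If $C'$ is large, Eqs. (5) and (6) give $t\langle F^2\rangle\le\langle|\nabla F|^2\rangle$. We have $|\nabla v({\bf z}-{\bf r}_j)|\lesssim d_j^{-2}$, and $F=1$ when $V({\bf z})\le-2t$ unless some $d_j\le2\ell$. Consequently

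$${\rm Prob}\,[V({\bf z})\le-2t]\lesssim\Big\langle 1_{V({\bf z})<-t}\sum_j\min(1,\ell^4/d_j^4)\Big\rangle .$$

Integration over ${\bf z}\in R$ yields

$$\langle{\rm vol}\{{\bf z}\in R:V({\bf z})\le-2t\}\rangle\lesssim t^{-3/2}\langle\mathcal K_R1_{A_R>t}\rangle . \tag{7}$$

Since $\langle\mathcal K_R\rangle\lesssim1$, it follows that $\langle\int_RV_-\rangle\lesssim1$. The same holds for $V_+$, because $\int V=0$. Now take $F=\Theta$ in Eq. (6), with $\ell$ fixed and so small that $\Theta=1$ for at least half of all ${\bf z}$. Integrating over ${\bf z}$ gives $E_{N+1}-E\le C$. The argument applies equally to $N-1$ electrons. With Eq. (5), this proves the second part of Eq. (3).

For $p>3/2$, multiply Eq. (7) by $t^{p-1}$ and integrate. This gives $\langle A_R^p\rangle\lesssim1+\langle\mathcal K_RA_R^{p-3/2}\rangle$, and Young's inequality then gives

$$\langle A_R^p\rangle\lesssim I_{2p/3}. \tag{8}$$

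#### 3. Positive potentials

Choose two densities $\eta_1,\eta_2$ as in Eq. (4), and put $W_i=\eta_i*V$. We take $\eta_1$ bounded below on a ball containing all differences of points of $R$. We take $\eta_2$ bounded below on a ball of twice the radius of the support of $\eta_1$.

Multiplying Poisson's equation for $W_1$ by $(W_1)_+^p$ and integrating by parts gives

$$\bar n\int(W_1)_+^p\le\sum_j\int\eta_1({\bf r}-{\bf r}_j)\,W_1({\bf r})_+^p\,d{\bf r}.$$

For ${\bf r}\in R$ we have $\int_RV_+\lesssim W_1({\bf r})_++A_R$. In the integral on the right we have $W_1({\bf r})\lesssim W_2({\bf r}_j)_++A_R$ when ${\bf r}_j\in R$. Therefore

$$I_p\lesssim1+\langle\mathcal N_RA_R^p\rangle+\Big\langle\sum_{{\bf r}_j\in R}W_2({\bf r}_j)_+^p\Big\rangle . \tag{9}$$

Suppose that $F$ is symmetric in the electrons other than $j$. Their energy in $F\Psi$ is at least $E_{N-1}\ge E-C$, so Eq. (2) implies

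$$\tfrac12\|\nabla_j(F\Psi)\|^2+\langle F^2(V_j-C)\rangle\le\tfrac12\langle|\nabla F|^2\rangle . \tag{10}$$

Take $p>3$ and $F=W_2({\bf r}_j)_+^{(p-1)/2}$. For ${\bf r}_j\in R$,

$$|\nabla F|^2\lesssim W_2({\bf r}_j)_+^{p-3}(B_R^2+\mathcal K_R).$$

Sum Eq. (10) over $j$, and use Eq. (4) and Young's inequality. The last term of Eq. (9) is then

$$\lesssim\langle\mathcal N_R(B_R^2+\mathcal K_R)^{p/3}\rangle\lesssim I_{1+2p/3}\le I_p^{\,2/3+1/p}.$$

Hölder's inequality and Eq. (8), with exponent $p^2/(p-1)$, give the same bound for $\langle\mathcal N_RA_R^p\rangle$. Since $2/3+1/p<1$, we conclude that $I_p\lesssim1$. Lower moments follow.

Finally, apply Eq. (10) to $F=\chi({\bf r}_j)\big(1+\sum_i\chi'({\bf r}_i)\big)^{p/2}$, where $\chi$ and $\chi'$ are smooth cutoffs equal to 1 on $R^*$ and $R'^*$. Summing over $j$ bounds $\langle\mathcal N_{R'}^p\mathcal T_R\rangle$ by moments already controlled. This completes the proof of Eq. (3).

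## III. Calculation of the Matrix Elements

### A. Dressed orbitals

We call the spin of the added electron up. Let $a^\dagger({\bf r})$ create an up-spin electron, and let $Y=({\bf y}_1,{\bf y}_2,\dots)$ be the down-spin positions. For an orbital $u({\bf r};Y)$ define

$$a^\dagger(u)=\int u\,a^\dagger({\bf r})\,d{\bf r},\qquad b^\dagger(u)=\int u\,a^\dagger({\bf r})V({\bf r})\,d{\bf r}.$$

At fixed $Y$, $a^\dagger(u)$ is an ordinary fermion operator, with norm $(\int|u|^2)^{1/2}$. We shall use $u=fJ_w$, where $f$ is an ordinary orbital and

$$J_w({\bf r})=\sum_jw({\bf r}-{\bf y}_j),\qquad w=w_\tau=\zeta(r)\,(4\pi\tau)^{-3/2}e^{-r^2/4\tau},\quad0<\tau\le1 .$$

Scaling gives

$$\begin{gathered}\|w\|_1\le1,\quad\|w\|_{6/5}\lesssim\tau^{-1/4},\quad\|w\|_2\lesssim\tau^{-3/4},\quad\|w\|_3\lesssim\tau^{-1},\\ \|\nabla w\|_2+\|\nabla^2w\|_{6/5}\lesssim\tau^{-5/4},\quad\|\nabla^2w\|_2\lesssim\tau^{-7/4}.\end{gathered}$$

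Direct calculation gives $[H,a^\dagger(f)]=a^\dagger(hf)+b^\dagger(f)$ and

$$[H,a^\dagger(fJ_w)]=-a^\dagger(fJ_{\nabla^2w})+Q_\tau^\dagger, \tag{11}$$

where

$$Q_\tau^\dagger=a^\dagger\big((hf)J_w-\nabla f\cdot J_{\nabla w}\big)+b^\dagger(fJ_w)+D^\dagger,\qquad D^\dagger=\sum_ja^\dagger\big(f\,\nabla w(\cdot-{\bf y}_j)\big)\cdot\nabla_{{\bf y}_j}.$$

Let $f_R$ be the $H^2$ Sobolev norm of $f$ on $R^*$, so that $\sum_Rf_R^2\lesssim\|f\|_{H^2}^2$. On $R^*$, both $|f|$ and its Hölder-$\frac12$ constant are $\lesssim f_R$.

Two consequences of Eq. (3) will be used repeatedly. First, the Sobolev and Hardy inequalities in a single coordinate give

$$\Big\langle\sum_j\varphi({\bf r}_j)\Big\rangle\lesssim1 \tag{12}$$

for $\varphi\ge0$ supported in $R^*$, provided that $\|\varphi\|_{3/2}\le\mathcal N_R^p$ or $\varphi\le\mathcal N_R^p|{\bf r}-{\bf r}_0|^{-2}$. Here $\varphi$ may depend on the other electrons.

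Second, let $\Psi(Y)$ be the up-spin state at fixed $Y$, and let

$$t_R(Y)^2=\int_R\big(\|a({\bf r})\Psi(Y)\|^2+\|\nabla a({\bf r})\Psi(Y)\|^2\big)\,d{\bf r}.$$

If $\mathcal N_R^\downarrow$ counts the down-spin electrons in $R^*$, then

$$\int_R|g({\bf r})|\,\|a({\bf r})\Psi(Y)\|\,d{\bf r}\lesssim\|g\|_{6/5}\,t_R(Y),\qquad\int(1+\mathcal N_R^\downarrow)^pt_R^2\,dY\lesssim1 . \tag{13}$$

Let $w$ be any function supported where $\zeta$ is. On $R$ we have $|J_w|^2\le\mathcal N_RJ_{|w|^2}$. Equation (12) and Young's convolution inequality, summed over cells, give

$$\Big\langle\int|gJ_w|^2\Big\rangle\lesssim\min\big(\|g\|_2^2\|w\|_3^2,\ \|g\|_{H^1}^2\|w\|_2^2\big). \tag{14}$$

The first term of $Q_\tau^\dagger$, and its adjoint, therefore give vectors of norm $\lesssim\tau^{-5/4}\|f\|_{H^2}$ when applied to $\Psi$.

### B. The Coulomb term

The anticommutation relations give

$$\{b(u),b^\dagger(u)\}=\int|u|^2V^2-\iint u^*({\bf r})u({\bf r}')\,a^\dagger({\bf r}')\big[v\,(V({\bf r})+V({\bf r}'))+v^2\big]a({\bf r}),$$

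where $v=v({\bf r}-{\bf r}')$. The function $v^2$ has non-negative Fourier coefficients, so its term can be dropped in an upper bound. With $u_{\bf q}=ue^{i{\bf q}\cdot{\bf r}}$ and $\beta=\sup_{\bf q}\|b(u_{\bf q})\Psi\|$, which is finite in a finite cell, we obtain

$$\|b(u)\Psi\|^2+\|b^\dagger(u)\Psi\|^2\le\Big\langle\int|u|^2V^2\Big\rangle+2\beta\sum_{\bf q}v_{\bf q}\|a(u_{\bf q})\Psi\| .$$

Define

$$\mu(u)^2=\Big\langle\int|u|^2(1+V^2)+\sum_{i\uparrow}|u({\bf r}_i;Y)|^2\Big\rangle .$$

We have $\sum_{q\le1}v_{\bf q}\lesssim1$ and $\sum_{q>1}v_{\bf q}^2\lesssim1/\Omega$. Parseval's identity gives $\sum_{\bf q}\|a(u_{\bf q})\Psi\|^2\le\Omega\mu(u)^2$. Hence $\sum_{\bf q}v_{\bf q}\|a(u_{\bf q})\Psi\|\lesssim\mu(u)$. Applying the inequality to each $u_{\bf q}$ gives $\beta^2\le\mu^2+C\beta\mu$, and so

$$\|b(u)\Psi\|+\|b^\dagger(u)\Psi\|\lesssim\mu(u). \tag{15}$$

On $R$ we have

$$V({\bf r})^2\lesssim\mathcal W_R^2+\mathcal N_R\sum_{{\bf r}_i\in R^*}|{\bf r}-{\bf r}_i|^{-2}.$$

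Equation (12) then gives $\langle V({\bf r})^2\rangle\lesssim1$. It also gives $\mu(g)^2\lesssim\|g\|_2\|g\|_{H^1}$ for an ordinary orbital, since $\|g\|_3^2\le\|g\|_2\|g\|_6$ on each cell.

For $u=fJ_w$, Hardy's inequality in ${\bf r}$ gives

$$\int_R|u|^2V^2\lesssim f_R^2\,\mathcal N_R^2(\mathcal W_R^2+\mathcal N_R^2)\,\|w\|_{H^1}^2 .$$

By Eq. (12), cell $R$ contributes $\lesssim f_R^2\|w\|_3^2$ to the last term of $\mu(u)^2$. Thus $\mu(fJ_w)\lesssim\tau^{-5/4}\|f\|_{H^2}$.

### C. The kinetic term

Write $D=\sum_RD_R$, by restricting $f$ to each cell. If $R$ and $R'$ are far apart, then $\{D_R,D_{R'}^\dagger\}=0$. Indeed, terms involving different down-spin electrons anticommute, and terms involving the same one have disjoint supports. Consequently

$$\|D\Psi\|^2+\|D^\dagger\Psi\|^2\lesssim\sum_R\big(\|D_R\Psi\|^2+\|D_R^\dagger\Psi\|^2\big).$$

At fixed $Y$, the Cauchy-Schwarz inequality gives $\|D_R^\dagger\Psi\|^2\lesssim f_R^2\|\nabla w\|_2^2\langle\mathcal N_R\mathcal T_R\rangle$.

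The vector $D_R\Psi$ has one term of the same size, and a second term $\sum_ja\big(1_Rf\nabla^2w(\cdot-{\bf y}_j)\big)\Psi$. By Eq. (13), the second has norm $\lesssim f_R\|\nabla^2w\|_{6/5}$.

Collecting the three terms of $Q_\tau$, we have

$$\|Q_\tau\Psi\|+\|Q_\tau^\dagger\Psi\|\lesssim\tau^{-5/4}\|f\|_{H^2}. \tag{16}$$

So far in this section we have used only the moment bounds in Eq. (3), and not the Schrödinger equation.

### D. The density matrix at high momentum

We next show that rapidly varying orbitals are nearly empty. A bound on the kinetic energy per electron does not suffice, because it would allow any one extended orbital to be full. We use a pull-through argument of the kind familiar in quantum field theory.

On states of $N-1$ electrons, $H-E\ge-C$. Suppose that $d\xi/d\tau=(H-E)\xi+\sigma(\tau)$. Differentiating $e^{-(\tau-s)(H-E)}\xi(\tau)$ gives

$$\|\xi(s)\|\lesssim\|\xi(1)\|+\int_s^1\|\sigma(\tau)\|\,d\tau . \tag{17}$$

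First take $\xi=a(g_\tau)\Psi$, with $g_\tau=e^{\tau\nabla^2/2}\nabla^2f$. Then $\sigma=[a(Ug_\tau)+b(g_\tau)]\Psi$, and Eq. (15) gives $\|\sigma\|\lesssim\tau^{-3/4}\|f\|_{H^1}$. Letting $s\to0$, we find

$$\|a(\nabla^2f)\Psi\|\lesssim\|f\|_{H^1}. \tag{18}$$

Next take $\xi=a(fJ_{w_\tau})\Psi$. The function $e_\tau=\partial_\tau w_\tau-\nabla^2w_\tau$ is uniformly bounded. The adjoint of Eq. (11) gives $\sigma=Q_\tau\Psi+a(fJ_{e_\tau})\Psi$. Equations (14), (16) and (17) therefore yield

$$\|a(fJ_{w_s})\Psi\|\lesssim s^{-1/4}\|f\|_{H^2}. \tag{19}$$

This improves on the bound $s^{-3/4}$ given by the norm of the orbital, and is the key estimate below.

## IV. Excitation Energies

### A. The Extended Koopmans' Theorem

Fix a **k**-point of the simulation cell and the spin of the added electron. In a complete basis set, the lowest EKT conduction band energy is

$$\epsilon\equiv\epsilon^{\rm EKT}_{\bf k}=\inf_f\frac{\langle a(f)[H,a^\dagger(f)]\rangle}{\langle a(f)a^\dagger(f)\rangle}.$$

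The infimum is over Bloch orbitals of wave vector ${\bf k}$ with $a^\dagger(f)\Psi\ne0$. A finite basis set, or the diagonal approximation of Ref. [3], can only raise this value. Let $\epsilon^{\rm exact}_{\bf k}$ be the lowest eigenvalue of $H-E$ for $N+1$ electrons with the corresponding crystal momentum and $S_z$.

Equation (3) gives $\epsilon\ge-C$. By Eq. (18), a plane wave of sufficiently large but bounded wave vector has occupation below $\frac12$. Using it as a trial orbital gives $\epsilon\le C$.

The form $\langle a(g)(H-E-\epsilon)a^\dagger(f)\rangle$ is non-negative, and its infimum over normalized $f=g$ is zero. It equals $\frac12\langle\nabla g|\nabla f\rangle+\langle g|Pf\rangle$, where

$$\langle g|Pf\rangle=\langle g|(U-\epsilon)f\rangle-\langle a((h-\epsilon)f)\Psi|a(g)\Psi\rangle+\langle a^\dagger(g)\Psi|b^\dagger(f)\Psi\rangle .$$

Equations (15) and (18) show that $\|Pf\|_2\lesssim\|f\|_{H^1}$. A minimizing sequence is therefore bounded in $H^1$, and by compactness there is a normalized minimizer. It solves $\frac12\nabla^2f=Pf$, so that

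$$\|f\|_{H^2}\lesssim1,\qquad\langle a(f)(H-E-\epsilon)a^\dagger(f)\rangle=0 . \tag{20}$$

We call $f$ the EKT orbital. With $n_\downarrow$ the down-spin density, we define

$$\nu=\nu_{\bf k}=\int|f|^2n_\downarrow .$$

It satisfies $0<\nu\lesssim1$ and $\nu\ge\inf n_\downarrow$.

### B. Dressed conduction band energies

Put $J=J_{w_s}$ and $u=fJ$, and consider the trial state

$$\Phi_\lambda=a^\dagger\big(f(1-\lambda J)\big)\Psi .$$

It has the same crystal momentum and $S_z$ as the EKT state. The factor $1-\lambda J$ digs a correlation hole of radius $\sqrt s$ around each down-spin electron. We define $\epsilon^{\rm dressed}_{\bf k}$ as the infimum over $s$ and $\lambda$ of its energy relative to $E$.

The coupling between the two parts of $\Phi_\lambda$ is

$$X=\langle a(u)\,\mathcal A^\dagger\rangle=\langle\{a(u),\mathcal A^\dagger\}\rangle-\langle\mathcal A\Psi|a(u)\Psi\rangle,\qquad\mathcal A^\dagger=a^\dagger((h-\epsilon)f)+b^\dagger(f).$$

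We have $\|\mathcal A\Psi\|\lesssim1$, so Eq. (19) bounds the last term by $Cs^{-1/4}$. The anticommutator is

$$\int Jf^*(h-\epsilon)f+\int|f|^2JV-\iint v({\bf r}-{\bf r}')f^*({\bf r})f({\bf r}')J({\bf r})\,a^\dagger({\bf r}')a({\bf r}) . \tag{21}$$

We estimate the averages of its three terms in turn.

*One-body term.* On $R$, the function $f^*(h-\epsilon)f$ has $L^{3/2}$ norm $\lesssim f_R^2$. Convolution with $w$ does not increase this norm. By Eq. (12), the term is $\lesssim1$.

*Direct term.* For each $j$ we have $V({\bf r})\ge W({\bf r})+v_s({\bf r}-{\bf y}_j)$. Since $w\ge0$,

$$\Big\langle\int|f|^2JV\Big\rangle\ge\iint n_\downarrow({\bf y})\,|f({\bf y}+{\bf z})|^2\,w({\bf z})v_s({\bf z})\,d{\bf z}\,d{\bf y}-C\sum_Rf_R^2\langle\mathcal N_R\mathcal W_R\rangle .$$

Now $\int wv_s\ge(\pi s)^{-1/2}-C$ and $\int wv_s|{\bf z}|^{1/2}\lesssim s^{-1/4}$. The Hölder continuity of $f$ shows that the term is at least $\nu(\pi s)^{-1/2}-Cs^{-1/4}$.

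*Exchange term.* With $f_{\bf q}=fe^{i{\bf q}\cdot{\bf r}}$, the part containing $v_l$ equals

$$\sum_{\bf q}v_{l,\bf q}\langle a(f_{\bf q})\Psi|a(f_{\bf q}J)\Psi\rangle .$$

Since $\|f_{\bf q}\|_{H^2}\lesssim1+q^2$, Eq. (19) bounds it by $Cs^{-1/4}$.

In the part containing $v_s$, the integral over ${\bf r}'$ creates the orbital $fv_s({\bf r}-\cdot)$. This has norm $\lesssim f_R$ for ${\bf r}\in R$, because $v_s$ is square integrable. Equation (13) then bounds this part by

$$C\sum_Rf_R^2\,\|w\|_{6/5}\int\mathcal N_R^\downarrow\,t_R\,\|\Psi(Y)\|\,dY\lesssim s^{-1/4}.$$

The direct term thus dominates at small $s$:

$${\rm Re}\,X\ge\nu(\pi s)^{-1/2}-Cs^{-1/4}.$$

Choose $s=c_1\nu^4$, with $c_1$ small enough that $s\le1$ and

$${\rm Re}\,X\ge\tfrac14\nu s^{-1/2}. \tag{22}$$

Equations (11), (14) and (16) also give

$$\|a^\dagger(u)\Psi\|\lesssim s^{-3/4},\qquad\|(H-E-\epsilon)a^\dagger(u)\Psi\|\lesssim s^{-7/4}. \tag{23}$$

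Combining these with Eq. (20), we have for $\lambda>0$

$$\langle\Phi_\lambda|H-E-\epsilon|\Phi_\lambda\rangle\le-\tfrac12\lambda\nu s^{-1/2}+C\lambda^2s^{-5/2}.$$

Take $\lambda=c_2\nu s^2$ with $c_2$ small. Then

$$\langle\Phi_\lambda|H-E-\epsilon|\Phi_\lambda\rangle\le-c\,\nu^2s^{3/2}=-c'\nu^8,\qquad\|\Phi_\lambda\|\lesssim1 . \tag{24}$$

In particular $\Phi_\lambda\ne0$. Dividing by $\|\Phi_\lambda\|^2$ proves the second inequality in Eq. (1). The first is the variational principle.

### C. The complete hierarchy

Let $\rho_{\bf q}^{\sigma\sigma'}=\sum_je^{i{\bf q}\cdot{\bf r}_j}|\sigma\rangle\langle\sigma'|_j$ be the charge and spin density operators. Let $\Pi$ be a product of at most $m$ of them, and let $\phi,\phi',\phi''$ be plane waves of either spin. At level $m$ we diagonalize $H-E$ in the span of the states

$$a^\dagger(\phi)\,\Pi\,\Psi\quad\text{(conduction)},\qquad a^\dagger(\phi)\,\Pi\,a(\phi')a(\phi'')\Psi\quad\text{(valence)}. \tag{25}$$

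For the conduction bands, level 0 is the EKT, and $\Phi_\lambda$ lies in the closure of level 1. For neutral excitations, multiplication by densities preserves the nodes of $\Psi$. We now show that the states (25) have no such restriction: at level $m=N$ their span is dense in $H^1$, the form domain of $H$.

#### 1. Conduction band energies

For a configuration of $N+1$ electrons, let $X_n$ be the configuration with electron $n$ omitted, $0\le n\le N$. Let $Z$ be the compact set on which all spin components of all the $\Psi(X_n)$ vanish.

Consider a point of $Z$ away from the coalescences. Choose a real or imaginary part of a spin component of $\Psi$ which is not identically zero. By analyticity it vanishes to finite order at each $X_n$. For each $n$, some derivative of it, $G_n(X_n)$, therefore vanishes at the point and has non-zero gradient there.

The gradient of $G_n$ has no component along ${\bf r}_n$. The $N+1$ gradients thus cannot all be parallel, and two of the hypersurfaces $G_n=0$ meet transversally. There are countably many choices of derivatives, and the coalescences have codimension three. Hence $Z$ is covered by countably many submanifolds of codimension at least two.

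Such a set has zero capacity [14]. Smooth antisymmetric functions $\Phi$ which vanish near $Z$ are consequently dense in $H^1$. For such a $\Phi$, define the spin matrix

$$F({\bf r}_0;X_0)=\frac{|\Phi\rangle\langle\Psi(X_0)|}{\sum_n|\Psi(X_n)|^2},$$

where the bra and ket refer to spin. It is Lipschitz, and is invariant under permutations of electrons $1,\dots,N$. The weights $|\Psi(X_n)|^2/\sum_k|\Psi(X_k)|^2$ sum to one, so the antisymmetrized product $F\Psi$ is proportional to $\Phi$.

The Fejér means of $F$ converge to $F$ in $H^1$. Since $\Psi$ is Lipschitz, their products with $\Psi$ also converge in $H^1$. Each mean is a finite sum of plane waves in ${\bf r}_0$, multiplied by permutation-invariant matrix trigonometric polynomials in $X_0$.

Any such polynomial is a combination of sums of products of one-body operators over at most $N$ distinct electrons. By induction on the number of electrons involved, each of these sums is a polynomial of degree at most $N$ in the $\rho_{\bf q}^{\sigma\sigma'}$. This proves density.

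#### 2. Valence band energies

Repeat the argument with the family of Lipschitz functions $\Xi=a(\phi')a(\phi'')\Psi$ in place of $\Psi$. Their common zeros are zeros of $\Psi({\bf r}',{\bf r}'',\cdot)$ for every fixed ${\bf r}',{\bf r}''$. Choose these points so that this function is not identically zero. It is analytic outside a set of codimension three, so $Z$ again has zero capacity. For $N=2$, $Z$ is empty.

By compactness, finitely many $\Xi$ suffice on the support of $\Phi$. We define one $F$ for each, summing over all of them in the denominator. The rest of the proof is unchanged.

In both cases the min-max principle shows that, as nested finite sets exhaust the states (25), each Ritz value decreases to the corresponding exact eigenvalue of $H-E$.

### D. VMC formulation

To evaluate the energy of $\Phi_\lambda$ we need matrix elements between orbitals $u=fJ$ and $u'=f'J'$, where either factor $J$ may be replaced by 1. We write

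$$\langle a(u')[H,a^\dagger(u)]\rangle=\left\langle\frac{a(u')[H,a^\dagger(u)]\Psi}{\Psi}\right\rangle_{|\Psi|^2}, \tag{26}$$

with the commutator taken from Eq. (11). The estimator needs only values and first derivatives of $\Psi$, with at most one electron displaced. We take its one-electron integral to be evaluated exactly.

The estimator contains a single factor of $1/\Psi$, which cancels against the sampling weight in the second moment. That moment is

$$\|a(u')[H,a^\dagger(u)]\Psi\|^2\le\int|f'({\bf r})|^2\,\|J'({\bf r})[H,a^\dagger(u)]\Psi\|^2\,d{\bf r}.$$

The factor $J'({\bf r})$ commutes with every term of Eq. (11) except $D^\dagger$. Its commutator with $D^\dagger$ involves only the down-spin electrons near ${\bf r}$, and is bounded by a constant times their number.

Moreover, $J'({\bf r})\Psi$ satisfies the moment bounds in Eq. (3), because these allow $R'\ne R$. Equations (14)–(16) therefore apply to it. For fixed widths $s,s'$ and orbitals of bounded $H^2$ norm, the variance is thus bounded independently of $L$. The same argument applies to the overlaps.

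The denominator of the energy is also controlled. Since $H-E-\epsilon\ge-C$, Eq. (24) gives $\|\Phi_\lambda\|^2\ge c\nu^8$.

### E. Results for excitation energies

For the Hamiltonian and exact ground state of Section II, we have proved the following.

**1. Improvement on the EKT.** Equation (1) holds in every cell, at every **k**-point and for either spin, with $c$ independent of $L$. Since $\nu_{\bf k}>0$, the lowest EKT conduction band energy is never exact. If the spin densities are at least $n_0$, the dressing lowers it by at least $cn_0^8$ in cells of every size.

**2. Statistical cost.** If $\nu\ge n_0$, the energy of $\Phi_\lambda$ is obtained to accuracy $\delta$, at fixed confidence, from $O(\delta^{-2})$ independent configurations. The constant depends on $n_0$ but not on $L$.

**3. Exactness.** The hierarchy (25) converges to every eigenvalue of the $(N+1)$- and $(N-1)$-electron systems.

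**4. The electron gas.** Here each spin density is uniform and at least $\bar n/4$, so no hypothesis on $\nu$ remains. The EKT valence energies are variational, and therefore

$$E_{\rm gap}^{\rm EKT}\ge E_{N+1}+E_{N-1}-2E_N+\delta_0 ,$$

where $\delta_0>0$ is independent of $L$, at every density. The second differences telescope. By Eq. (3), the EKT gap averaged over $K$ consecutive electron numbers in a large cell is at least $\delta_0-C/K$. The EKT thus assigns a gap to the electron gas even when it is given the exact density matrices.

**5. Occupation numbers.** Equations (22) and (23) hold, with $\epsilon=0$, for any normalized $f$ of bounded $H^2$ norm. Since $|X|\lesssim s^{-7/4}\|a^\dagger(f)\Psi\|$, they give

$$1-\langle a^\dagger(f)a(f)\rangle\ge c\nu^{12},$$

where $c$ now also depends on the bound for that norm. Together with Eq. (18), this shows that the momentum distribution of the electron gas is bounded away from one, uniformly in momentum and cell size.

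## V. Conclusions

We have shown that the EKT conduction band of a periodic Coulomb system has an error which no basis set can remove. A Jastrow factor on the added electron recovers a guaranteed amount of this error and keeps the size-independent variance which makes the EKT attractive. Higher-order dressings remove the error entirely in any given cell.

The constant $c$ has not been optimized or evaluated, so we make no numerical prediction for silicon. The proofs assume a local pseudopotential and the exact ground state. With an approximate trial function, Eq. (26) has a bias, as the ordinary EKT does.

For the electron gas the size-independent bound is unconditional. For an inhomogeneous crystal it is expressed through $\nu$, which can be measured in the same calculation, but we have not proved that $\nu$ stays away from zero as $L\to\infty$. We have also not obtained a lower bound on the valence band error, or a rate of convergence for the full hierarchy which is uniform in system size.
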